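\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[left=1.4in,right=1.4in,top=1in,bottom=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\setenumerate[0]{label=(\alph*)}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\GC}{\operatorname{GC}}

\begin{document}

\title{Geodesic motion planning on convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the surface of a regular tetrahedron has geodesic complexity $4$, which settles a question left open by Davis. More generally, an equifacial tetrahedron has geodesic complexity $3$ if its faces are scalene and $4$ otherwise. We also show that the geodesic complexity is $4$ for every Platonic solid and for almost every convex polyhedron with at least five vertices. The main lower bounds come from global obstructions carried by the pairs of points which are joined by four shortest paths.
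\end{abstract}

\maketitle

\section{Introduction and statement of results}

A motion planner on a space $X$ takes two points of $X$ and returns a path from the first to the second. Unless $X$ is contractible, the path cannot depend continuously on the two points. Farber \cite{Farber} measured this failure by the \emph{topological complexity} $\TC(X)$, the least $k$ such that $X\times X$ can be divided into $k+1$ locally compact pieces, with a continuous choice of path on each piece. This number depends only on the homotopy type of a reasonable space, and $\TC(S^2)=2$.

If $X$ carries a metric, one may ask that the chosen paths be as short as possible. The resulting invariant is due to Recio-Mitter \cite{RM}. Throughout, a \emph{geodesic} is a shortest path parametrized at constant speed on $[0,1]$, and paths carry the uniform topology.

\begin{definition}
A \emph{geodesic motion planning rule} (GMPR) on a set $E\subset X\times X$ is a continuous map assigning to each $(x,y)\in E$ a geodesic from $x$ to $y$. The \emph{geodesic complexity} $\GC(X)$ is the least $k$ such that $X\times X$ is the disjoint union of $k+1$ locally compact sets, each admitting a GMPR.
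\end{definition}

\begin{remark}
The pieces are sometimes required to be Euclidean neighborhood retracts, as in \cite{DHR}. Our theorems hold with either convention. The lower bounds assume at most local compactness, and the pieces giving the upper bounds are semialgebraic and locally closed, hence are such retracts.
\end{remark}

Surfaces of convex polyhedra, with their intrinsic metrics, were among the first spaces for which $\GC$ was found to exceed $\TC$. Recio-Mitter \cite{RM} proved that the cube has $\GC\ge3$, and Davis \cite{Dcube} proved that it has $\GC=4$ (he writes $5$, counting the pieces). Frick and Rajbhandari \cite{FR} obtained the value $4$ for the regular octahedron. For the regular tetrahedron, Davis \cite{Dtet} showed that $\GC$ is $3$ or $4$ and left the exact value open, and the method of \cite{FR} gives the same lower bound of $3$. As far as we know, the cube and the octahedron are the only convex polyhedra whose geodesic complexity has been determined.

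The purpose of this paper is to settle the case of the tetrahedron and to treat convex polyhedra in general. The regular tetrahedron already shows what is involved. Each vertex is joined to the center of the opposite face by three geodesics, which gives eight ordered pairs. The pairs joined by four geodesics form six crosses, centered at the ordered pairs of midpoints of opposite edges, and the arms of the crosses end at the eight pairs just mentioned. Davis found these sets and spent one rule on the eight pairs and another on the crosses. We show that a planner with only four pieces would have to choose geodesics continuously on their union, and that no such choice exists. If the tetrahedron is deformed so that each cross breaks into two arcs in a suitable way, a continuous choice becomes possible.

Recall that a tetrahedron is \emph{equifacial} if its four faces are congruent.

\begin{thm}\label{thm:tet}
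Let $T$ be the surface of an equifacial tetrahedron.
\begin{enumerate}
\item If the three sides of a face have different lengths, then $\GC(T)=3$.
\item Otherwise $\GC(T)=4$. In particular, the regular tetrahedron has geodesic complexity $4$.
\end{enumerate}
\end{thm}

\begin{definition}
The surface of a convex polyhedron is \emph{generic} if any two vertices are joined by exactly one geodesic, and no vertex is joined to any point by more than three geodesics.
\end{definition}

For each number of vertices, the surfaces which are not generic form a set of measure zero (Proposition \ref{prop:generic}).

\begin{thm}\label{thm:main}
Let $S$ be the surface of a convex polyhedron. Then $\GC(S)\le4$, and equality holds in each of the following cases.
\begin{enumerate}
\item $S$ is generic and has at least five vertices.
\item $S$ is the surface of a Platonic solid.
\end{enumerate}
\end{thm}

We do not determine $\GC$ for the remaining tetrahedra, or for all of the surfaces which are not generic.

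Both proofs study the \emph{total cut locus}, the set of pairs joined by more than one geodesic. The geodesics between two points divide the vertices of the polyhedron into blocks, and we stratify the pairs by the number of blocks. The pairs with four blocks typically form a graph. In Section \ref{sec:tet} we compute this graph for equifacial tetrahedra and decide when it admits a GMPR. In Section \ref{sec:main} we count the ends of its edges with signs, and show that the count cannot balance if there are five or more vertices and only four rules.

\begin{remark}
The lower bounds in \cite{Dtet} and \cite{FR} come from nested sequences converging to a single pair, and they make no use of local compactness. No argument of that kind can prove Theorem \ref{thm:tet}(b): if arbitrary pieces are allowed, then four pieces suffice for every tetrahedron (Proposition \ref{prop:arbitrary}). Thus local compactness affects the value of $\GC$. For the topological complexity of a finite complex it does not \cite{GarciaCalcines}.
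\end{remark}

\section{The proof of Theorem \ref{thm:tet}: Geodesic motion planning on equifacial tetrahedra}\label{sec:tet}

Until Section \ref{sec:four}, $S$ is the surface of an arbitrary convex polyhedron. We orient $S$, and write $d$ for its intrinsic distance, $V$ for its set of vertices, $n=|V|\ge4$, and $S^\circ=S\setminus V$. The \emph{geodesics of} a pair $z=(x,y)$ are the geodesics from $x$ to $y$. The pair is \emph{flat} if it lies in $S^\circ\times S^\circ$. We use the following standard facts (see \cite{AAOS,OV}).
\begin{enumerate}[(F1)]
\item A geodesic contains no vertex in its interior, meets each face in a connected set, and unfolds to a straight segment.
\item If two geodesics start at the same point and meet again at a point interior to one of them, then one is contained in the other.
\item The cut locus of a point $x$ is a finite tree which contains every vertex other than $x$. The degree of a point $y$ in this tree is the number of geodesics from $x$ to $y$.
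\end{enumerate}
By the Arzel\`a--Ascoli theorem, if $z'$ is close to $z$, then every geodesic of $z'$ is uniformly close to a geodesic of $z$.

We begin with the general upper bound.

\begin{lem}\label{lem:upper}
$\GC(S)\le4$.
\end{lem}

\begin{proof}
By (F1), a geodesic is a polygonal path with at most one segment in each face. Record it by the list of its breakpoints. The lists which represent geodesics form a semialgebraic set. By semialgebraic choice, cell decomposition and triangulation \cite{vdD}, there is a semialgebraic triangulation of $S\times S$ with a GMPR on each open simplex. For $0\le i\le4$, let $E_i$ be the union of the open $i$-simplices. This set is locally closed, and each of its simplices is open in it, so it admits a GMPR.
\end{proof}

\subsection{The total cut locus of a convex polyhedron}

Suppose that $z=(x,y)$ has $k\ge2$ geodesics. By (F2) they cut $S$ into $k$ open discs, which we call \emph{digons}. By the Gauss--Bonnet formula, each digon contains a vertex. By (F2) again, a geodesic from $x$ to a vertex in a digon lies in that digon, apart from its initial point. Turning counterclockwise at $x$, we meet geodesics and digons alternately, so we may speak of the digon which \emph{precedes} a geodesic and of the geodesic which \emph{follows} a digon.

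\begin{definition}
For any pair $z=(x,y)$, let $\Pi(z)$ be the following partition of $V$. If $x$ or $y$ is a vertex, it forms a block by itself. Two other vertices lie in the same block if they lie in the same component of the complement of the geodesics of $z$. The \emph{level} of $z$ is the number of blocks of $\Pi(z)$.
\end{definition}

Thus the level is the number of geodesics of $z$ plus $|V\cap\{x,y\}|$, and it is at most $n$. A \emph{node} is a pair consisting of one vertex and one point of $S^\circ$, in either order, which has exactly three geodesics. Nodes have level $4$, and by (F3) there are finitely many of them.

\begin{lem}\label{lem:level}
If $z'$ is sufficiently close to $z$, then every block of $\Pi(z')$ is a union of blocks of $\Pi(z)$. Hence the level is upper semicontinuous, and $\Pi$ is locally constant on the set of pairs of any given level.
\end{lem}

\begin{proof}
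Two distinct vertices in one block of $\Pi(z)$ are joined by an arc disjoint from the geodesics of $z$. This arc is also disjoint from the geodesics of every nearby pair.
\end{proof}

The next lemma is our test for the continuity of a rule.

\begin{lem}\label{lem:tripod}
Let $z_m=(x_m,y_m)$ converge to a pair $z=(x,y)$ with at least two geodesics, and let $\gamma_m$ be geodesics of $z_m$ converging to $\gamma$. Let $w$ be a vertex in the digon preceding $\gamma$, and let $u$ be a vertex in another digon. Let $\alpha_m$ and $\beta_m$ be any geodesics from $x_m$ to $u$ and to $w$. Then for large $m$ the paths $\alpha_m,\beta_m,\gamma_m$ leave $x_m$ in distinct directions, in counterclockwise order.
\end{lem}

\begin{proof}
It is enough to treat a subsequence along which $\alpha_m\to\alpha$ and $\beta_m\to\beta$. The paths $\alpha,\beta,\gamma$ meet only at $x$ and leave it in counterclockwise order. For large $m$, none of $\alpha_m,\beta_m,\gamma_m$ contains the terminal point of another, so by (F2) they meet only at $x_m$. Their cyclic order is therefore that of the points at which they first leave a fixed small disc about $x$. These points converge to the corresponding points of $\alpha,\beta,\gamma$.
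\end{proof}

\begin{prop}\label{prop:low}
For each $l<n$, the set of pairs of level $l$ is locally closed and semialgebraic, and it admits a GMPR.
\end{prop}

\begin{proof}
The set is locally closed by Lemma \ref{lem:level}, and semialgebraic by the description of geodesics in the proof of Lemma \ref{lem:upper}. Fix an ordering of the subsets of $V$. Since $l<n$, the partition $\Pi(z)$ has a block with at least two elements. Let $A$ be the first such block. If $z$ has only one geodesic, let $s(z)$ be that geodesic. Otherwise let $s(z)$ be the geodesic which follows the digon containing $A$.

Let $z_m\to z$ be pairs of level $l$. By Lemma \ref{lem:level} we may assume that $\Pi(z_m)=\Pi(z)$. If $s(z_m)$ does not converge to $s(z)$, then a subsequence converges to another geodesic $\gamma$ of $z$. Choose $u\in A$ and a vertex $w$ in the digon preceding $\gamma$, so that $w\notin A$. For large $m$, the vertices $u$ and $w$ lie in different digons of $z_m$. But by Lemma \ref{lem:tripod}, turning counterclockwise from a geodesic to $u$, we meet a geodesic to $w$ before we meet $s(z_m)$. Since $s(z_m)$ follows the digon containing $u$, this digon also contains $w$, a contradiction.
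\end{proof}

\subsection{Mixed rules and a local lower bound}

A \emph{straight path} is a constant-speed path in $S^\circ$ which unfolds to a segment, possibly of length zero. It need not be shortest. If its endpoints are moved slightly, there is a unique nearby straight path with the new endpoints, which we call its \emph{continuation}. In other words, the endpoint map from the space of straight paths to $S^\circ\times S^\circ$ is a local homeomorphism.

A straight path from $x$ to $y$ is \emph{$\eta$-short} if its length is less than $d(x,y)+\eta$. The Arzel\`a--Ascoli theorem gives the following.
\begin{equation}\label{eq:short}
\parbox{0.85\textwidth}{Each flat pair $z$ has a neighborhood over which, for all small $\eta$, every $\eta$-short straight path is a continuation of a geodesic of $z$.}
\end{equation}

\begin{definition}
A \emph{mixed rule} on a set $M$ of flat pairs assigns to each $z\in M$ a finitely supported probability measure $\psi(z)$ on the straight paths with endpoints $z$. We require that locally $\psi(z)=\sum_j a_j(z)[\gamma_j(z)]$, a finite sum in which the weights $a_j$ and the paths $\gamma_j$ vary continuously. Here $[\gamma]$ is the unit mass at $\gamma$. The paths of positive mass are the \emph{atoms} of $\psi(z)$.
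\end{definition}

\begin{lem}\label{lem:mixed}
Suppose that a set $M$ of flat pairs is covered by $r$ subsets which admit GMPRs. Then for every $\eta>0$ there is a mixed rule on $M$ which has at most $r$ atoms at each point, all of them $\eta$-short.
\end{lem}

\begin{proof}
A continuous section of a local homeomorphism over a subset of a metrizable space extends to a neighborhood of that subset \cite[Th\'eor\`eme II.3.3.1]{Godement}. Thus the $r$ rules extend to continuous choices $s_i$ of straight paths on open sets $U_i$ covering $M$. After shrinking the $U_i$, all these paths are $\eta$-short. Take a partition of unity $\{\phi_i\}$ subordinate to this cover, and put $\psi=\sum_i\phi_i[s_i]$.
\end{proof}

Let $z=(x,y)$ be a flat pair with $x\ne y$, and use Euclidean coordinates near $x$ and $y$. The length of the continuation of a geodesic of $z$ is a smooth function near $z$. Its gradient at $z$ is $(-\mu,\nu)\in\R^4$, where $\mu$ and $\nu$ are the initial and terminal unit tangent vectors. The \emph{rank} of $z$ is the dimension of the affine span of these gradients, taken over all geodesics of $z$.

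The following is a first-order version of the local lower bounds of \cite{RM} and \cite{FR}.

\begin{lem}\label{lem:rank}
If $z$ has rank $r\ge1$, then no neighborhood of $z$ is covered by $r$ sets admitting GMPRs. In particular, $\GC(S)\ge r$.
\end{lem}

\begin{proof}
Let $g_1,\dots,g_k$ be the gradients, let $c$ be a point in the relative interior of their convex hull, and let $W$ be the $r$-dimensional linear span of the $g_j-c$. There is $\kappa>0$ such that $\min_j\langle g_j-c,\xi\rangle\le-\kappa|\xi|$ for all $\xi\in W$. At $z+\xi$, the $j$th continuation has length $d(x,y)+\langle g_j,\xi\rangle+O(|\xi|^2)$. Hence, for a sufficiently small closed ball $B\subset W$ about $0$ and then sufficiently small $\eta$, the $j$th continuation can be $\eta$-short at $z+\xi$, $\xi\in\partial B$, only if $\langle g_j-c,\xi\rangle<0$.

Suppose that $z+B$ is covered by $r$ sets admitting GMPRs. Take a mixed rule from Lemma \ref{lem:mixed}. By \eqref{eq:short} its atoms are continuations of the geodesics of $z$. Let $a_j(\xi)$ be their weights at $z+\xi$, and put $F(\xi)=\sum_ja_j(\xi)(g_j-c)$. Then $F\colon B\to W$ is continuous and $\langle F(\xi),\xi\rangle<0$ on $\partial B$, so the image of $F$ contains a neighborhood of $0$ in $W$. But at most $r$ weights are nonzero at any point, so the image lies in a finite union of simplices of dimension less than $r$. This is a contradiction.
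\end{proof}

Local compactness enters only through the next statement.

\begin{prop}\label{prop:top}
Let $L$ be the closure of the set of flat pairs of rank at least $3$. If $\GC(S)\le3$, then $L$ admits a GMPR.
\end{prop}

\begin{proof}
Let $E_0,\dots,E_3$ be the pieces of a planner. By Lemma \ref{lem:rank}, every neighborhood of a pair of rank at least $3$ meets all four pieces. Thus $L\subset\overline{E_i}$ for each $i$. Since $E_i$ is locally compact, it is open in $\overline{E_i}$, and so $E_i\cap L$ is open in $L$. The four rules therefore combine to a continuous rule on $L$.
\end{proof}

\subsection{The pairs of level 4 on an equifacial tetrahedron}\label{sec:four}

Now let $T$ be the surface of an equifacial tetrahedron. Its faces are acute, and rolling it over the plane gives the classical description
\[
T=\R^2/G,\qquad G=\{\xi\mapsto\pm\xi+\lambda\mid\lambda\in\Lambda\}.
\]
Here $\Lambda$ is the lattice generated by vectors $\lambda_1,\lambda_2,\lambda_3$ with sum zero, which are twice the side vectors of a face. We identify $V$ with the group $\frac12\Lambda/\Lambda=\{0,\tau_1,\tau_2,\tau_3\}$, where $\tau_i=\lambda_i/2$. The letters $i,j,k$ will always denote $1,2,3$ in some order.

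Let $f$ be the distance to $\Lambda$, regarded as a function on the torus $\R^2/\Lambda$. The plane is tiled by acute \emph{lattice triangles} with sides $\pm\lambda_1,\pm\lambda_2,\pm\lambda_3$. Their circumcenters give two distinct points $h$ and $-h$ of the torus. These are the only points at which $f$ is maximal, and the only points with three nearest lattice points. The points with exactly two nearest lattice points are the interior points of three arcs
\[
I_i=\{\tau_i+se_i\mid -r_i\le s\le r_i\}
\]
running from $-h$ to $h$, where $e_i$ is a unit vector perpendicular to $\lambda_i$. On $I_i$ we have $f^2=|\tau_i|^2+s^2$, and negation replaces $s$ by $-s$.

Given $(x,y)\in T\times T$, choose lifts $\tilde x,\tilde y\in\R^2$ and put
\[
p=\tilde x-\tilde y,\qquad q=\tilde x+\tilde y.
\]
The geodesics from $x$ to $y$ are the images of the shortest segments from $\tilde x$ to the points $\tilde y+\lambda$ and $-\tilde y+\lambda$, $\lambda\in\Lambda$. We say that these segments are of \emph{type $p$} and \emph{type $q$}, respectively. Their displacement vectors are $\lambda-p$ and $\lambda-q$, so $d(x,y)=\min\{f(p),f(q)\}$. Modulo $\Lambda$, the point $y$ is a vertex exactly when $p\equiv q$, and $x$ is a vertex exactly when $p\equiv-q$. For a flat pair, different shortest segments give different geodesics. If exactly one of $x,y$ is a vertex, the geodesics correspond bijectively to the lattice points nearest to $p$.

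It follows that there are eight nodes, namely $(v,v^*)$ and $(v^*,v)$ for $v\in V$, where $v^*$ is the image of $v+h$ in $T$. Define
\[
H_{ij}=\{(s,t)\in[-r_i,r_i]\times[-r_j,r_j]\ \big|\ |\tau_i|^2+s^2=|\tau_j|^2+t^2\}.
\]
This set contains the four \emph{corners} $(\pm r_i,\pm r_j)$, and no other boundary points of the rectangle. If $|\lambda_i|=|\lambda_j|$, it is a cross. If $|\lambda_i|>|\lambda_j|$, it consists of two disjoint arcs, on each of which $t$ has constant sign and $s$ runs from $-r_i$ to $r_i$. Let $K_{ij}=K_{ji}$ be the set of pairs which have lifts with $p\in I_i$, $q\in I_j$ and $f(p)=f(q)$.

\begin{lem}\label{lem:graph}
The set $K$ of pairs of level $4$ is $K_{12}\cup K_{13}\cup K_{23}$. Any two of these three sets meet exactly in the nodes. Moreover:
\begin{enumerate}
\item $K_{ij}$ is the disjoint union of two copies of $H_{ij}$, whose eight corners are the eight nodes.
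\item At a corner with $st>0$ the vertex of the node is $y$, and at a corner with $st<0$ it is $x$. Within one copy, changing the sign of $s$ adds $\tau_i$ to this vertex, and changing the sign of $t$ adds $\tau_j$.
\item The flat pairs of rank $3$ are dense in $K$.
\end{enumerate}
\end{lem}

\begin{proof}
Two vertices are joined by only one geodesic, so a pair of level $4$ is either a node or a flat pair with four geodesics. In the second case $f(p)=f(q)$. Neither $p$ nor $q$ is $\pm h$, since otherwise both would be and the pair would not be flat. So each has two nearest lattice points, say $p\in I_i$ and $q\in I_j$. The indices differ, because two points of one arc with the same value of $f$ agree up to sign. Conversely, every such pair is flat and has four geodesics, and it determines the set $\{i,j\}$.

For $(s,t)\in H_{ij}$, put $P=\tau_i+se_i$ and $Q=\tau_j+te_j$. The points $(\tilde x,\tilde y)$ of $(\R^2/\Lambda)^2$ with $p\equiv P$ and $q\equiv Q$ are
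\[
\tilde x=a+\tfrac12(Q+P),\qquad \tilde y=a+\tfrac12(Q-P),\qquad a\in\tfrac12\Lambda/\Lambda.
\]
This gives four disjoint copies of $H_{ij}$ in $(\R^2/\Lambda)^2$, and it remains to divide by the sign changes of $\tilde x$ and $\tilde y$. Changing both signs sends $(s,t,a)$ to $(-s,-t,a+\tau_k)$, which identifies the copies in pairs. Changing one sign interchanges $p$ and $q$ up to sign. This leads out of the four copies except at the corners, and at a corner one of the two sign changes acts trivially. So there are no further identifications. The eight corners are distinct nodes, hence are all of the nodes. This proves (a) and the first assertions.

At a corner, $p\equiv q$ if $st>0$ and $p\equiv-q$ if $st<0$. For fixed $a$ we have
\[
\tilde x(-s,t)-\tilde y(s,t)\equiv\tau_i,\qquad \tilde x(s,-t)+\tilde y(s,t)\equiv\tau_j,
\]
which proves (b).

For (c), use $(p,q)$ as local coordinates at a flat pair of $K_{ij}$. The four gradients have the form $(b,0)$, $(b',0)$, $(0,c)$, $(0,c')$, where $b\neq b'$ and $c\ne c'$ are unit vectors. If $s\ne0$, then $b$ and $b'$ are linearly independent, and so the four gradients are affinely independent.
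\end{proof}

\subsection{Labels and the proof of Theorem \ref{thm:tet}}

At a node, the displacement vector of a geodesic is well defined up to sign, and it runs from the circumcenter of a lattice triangle to one of the three lattice points of that triangle. We give the geodesic the \emph{label} $k$ if this lattice point is opposite the side parallel to $\lambda_k$. The three radii of an acute triangle are not parallel, so labels are well defined. Each node has one geodesic with each label.

Along each copy of $H_{ij}$ there are four continuous families of geodesics, two of each type. They are distinct except at the corners. Each component of $H_{ij}$ remains connected when its corners are removed, so a GMPR on a component must follow one family.

\begin{lem}\label{lem:labels}
Along a copy of $H_{ij}$, a family of type $p$ has label $j$ at the corners with one sign of $s$ and label $k$ at the corners with the other sign. A family of type $q$ has label $i$ at the corners with one sign of $t$ and label $k$ at the corners with the other sign. For each type, the two families realize the two possibilities.
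\end{lem}

\begin{proof}
The two lattice points nearest to a point of $I_i$ are the ends of a side parallel to $\lambda_i$. The ends of $I_i$ are the circumcenters of the two lattice triangles which share this side. The half-turn about the midpoint of the side interchanges the two triangles and the two lattice points. So each of these points is opposite the $\lambda_j$-side in one triangle and opposite the $\lambda_k$-side in the other. The same argument applies to $I_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tet}]
Lemmas \ref{lem:upper}, \ref{lem:rank} and \ref{lem:graph}(c) give $3\le\GC(T)\le4$. If $K$ admits a GMPR, then together with the rules of Proposition \ref{prop:low} on levels $1$, $2$ and $3$ it gives $\GC(T)=3$. Conversely, if $\GC(T)=3$, then $K$ admits a GMPR by Proposition \ref{prop:top} and Lemma \ref{lem:graph}(c). It remains to decide when $K$ admits a GMPR.

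\medskip
(a) Number the sides so that $|\lambda_1|>|\lambda_2|>|\lambda_3|$. For $i<j$, the set $K_{ij}$ consists of four arcs, and $t$ has constant sign on each. Since $j\ne1$, Lemma \ref{lem:labels} provides on each arc a family of type $q$ with label $1$ at both ends. These choices agree at the nodes, so they define a GMPR on $K$.

\medskip
(b) Suppose that $|\lambda_1|=|\lambda_2|$ and that $K$ admits a GMPR. Give each node the label of the geodesic chosen there, and let $N_k$ be the number of nodes with label $k$, so that $N_1+N_2+N_3=8$. The set $K_{12}$ consists of two crosses. By Lemma \ref{lem:labels}, exactly two corners of each cross have label $3$. Hence $N_3=4$. There are three cases.

\emph{Case 1: $|\lambda_3|=|\lambda_1|$.} The same argument gives $N_1=N_2=4$, which is impossible.

\emph{Case 2: $|\lambda_3|<|\lambda_1|$.} The four arcs of $K_{13}$ match the nodes in pairs. By Lemma \ref{lem:labels} with $(i,j)=(1,3)$, the labels at the ends of an arc are $1,1$ or $2,2$ or $2,3$. Thus $N_2\ge N_3=4$. In the same way $K_{23}$ gives $N_1\ge4$, which is again impossible.

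\emph{Case 3: $|\lambda_3|>|\lambda_1|$.} Let $J$ be the involution of the nodes which adds $\tau_3$ to the vertex and moves it to the other position in the pair. By Lemma \ref{lem:graph}(b) with $i=3$, each node $z$ is joined to $Jz$ by an arc of $K_{31}$ and by an arc of $K_{32}$. The first arc allows the end labels $3,3$ or $2,2$ or $1,2$. The second allows $3,3$ or $1,1$ or $1,2$. Hence $J$ preserves the label $3$ and interchanges the labels $1$ and $2$.

Now take $(i,j)=(1,2)$. By Lemma \ref{lem:graph}(b), each vertex occurs at exactly one corner of a given cross, and two vertices which differ by $\tau_3$ occur in the same position of their pairs. So $J$ interchanges the two crosses. If the rule has type $p$ on a cross, then the vertices at its two corners of label $3$ differ by $\tau_2$, and its other two corners have label $2$. If the rule has type $q$, those vertices differ by $\tau_1$, and the other two corners have label $1$. Since $J$ preserves the label $3$ and differences of vertices, the rule has the same type on both crosses. Then only one of the labels $1$ and $2$ occurs, although $J$ interchanges them. This contradiction completes the proof.
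\end{proof}

\subsection{Pieces which are not locally compact}

We now justify the last remark of the introduction.

\begin{prop}\label{prop:arbitrary}
If $S$ has $n$ vertices, then $S\times S$ is the disjoint union of $n$ sets, not necessarily locally compact, each admitting a GMPR.
\end{prop}

\begin{proof}
Choose a geodesic $g(x,y)$ for every pair, in any way. For $x\ne y$ and a vertex $u\notin\{x,y\}$, consider the counterclockwise angle at $x$ from $g(x,u)$ to $g(x,y)$. Put $(x,y)$ in the set $E_u$ for one vertex $u$ which minimizes this angle. Add the diagonal to any one of these sets. We claim that $g$ is continuous on $E_u$.

Let $z_m\to z$ in $E_u$, and suppose that $g(z_m)\to\gamma$. If $z$ has only one geodesic, then $\gamma=g(z)$. Otherwise the digon preceding $\gamma$ contains $u$. Indeed, if it did not, then by Lemma \ref{lem:tripod} any vertex $w$ in this digon would give a smaller angle than $u$ at $z_m$ for large $m$. Applied to the constant sequence, the same argument shows that the digon preceding $g(z)$ contains $u$. Hence $\gamma=g(z)$.
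\end{proof}

\section{The proof of Theorem \ref{thm:main}: Geodesic motion planning on polyhedra with more vertices}\label{sec:main}

The upper bound is Lemma \ref{lem:upper}. For part (a) we show that a planner with four pieces forces a linear relation among the nodes.

\subsection{A signed count of nodes}

Let $S$ be generic, and let $\mathcal P$ be a partition of $V$ into four blocks. For a block $P=\{v\}$ of $\mathcal P$, let $c(P)$ be the number of points $y$ with $\Pi(v,y)=\mathcal P$. For a block with more than one element, put $c(P)=0$.

\begin{prop}\label{prop:count}
Suppose that $S$ is generic and $\GC(S)\le3$. Then for every ordering $\sigma=(P_1,P_2,P_3,P_4)$ of the blocks of $\mathcal P$,
\[
c(P_1)-c(P_2)+c(P_3)-c(P_4)=0.
\]
\end{prop}

We will identify the left side, up to sign, with the degree of a map from the boundary of a $4$-manifold to a $3$-sphere.

For $P\subset V$, let $[P]\in H_1(S^\circ;\Z)\cong\Z^V/\Z(1,\dots,1)$ be the sum of the classes of small counterclockwise loops about the vertices of $P$. Distinct nonempty proper subsets have distinct classes. Four paths $\gamma_1,\dots,\gamma_4$ in $S^\circ$ with common endpoints have \emph{pattern} $\sigma$ if the loop $\gamma_i\gamma_{i+1}^{-1}$ represents $[P_i]$ for each $i$ modulo $4$.

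Patterns are unchanged by continuation. A set of four paths has at most one ordering with pattern $\sigma$, since a nonzero translation cannot preserve a nonempty finite subset of a torsion-free abelian group. If a flat pair has exactly four geodesics, they have an ordering with pattern $\sigma$ precisely when the digons contain $P_1,P_2,P_3,P_4$ in counterclockwise order. In that ordering, $P_i$ lies between $\gamma_i$ and $\gamma_{i+1}$.

For small $\delta>0$, let $S_\delta$ be the complement of the open $\delta$-discs about the vertices, and put $M=S_\delta\times S_\delta$. This is a compact oriented topological $4$-manifold with boundary. Since $S$ is generic, every pair which is not flat has level at most $4$, with equality only at the nodes. By Lemma \ref{lem:level}, when $\delta$ is small every pair in $\partial M$ has at most four geodesics, and those with four are close to nodes.

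Let $z\in\partial M$ have four geodesics $\gamma_1,\dots,\gamma_4$, ordered with pattern $\sigma$, and let $\ell_i$ be the length of the continuation of $\gamma_i$. We define the \emph{sign} of $z$ to be the local degree at $z$ of
\[
(\ell_1,\ell_2,\ell_3,\ell_4)\colon\ \partial M\longrightarrow\R^4/\R(1,1,1,1),
\]
for a fixed orientation of the target.

\begin{lem}\label{lem:sign}
For small $\delta$, there are finitely many such pairs $z$, and the sum of their signs is
\[
\pm\bigl(c(P_1)-c(P_2)+c(P_3)-c(P_4)\bigr).
\]
\end{lem}

\begin{proof}
Consider a node $(v,y_0)$, with geodesics $\beta_1,\beta_2,\beta_3$. Let $\Theta<2\pi$ be the total angle at $v$. Give points $x$ near $v$ polar coordinates $(\rho,\theta)$, with $\theta\in\R/\Theta\Z$ increasing counterclockwise. For $y$ near $y_0$, let $R_a(y)$ and $\theta_a(y)$ be the length and initial direction of the straight segment from $v$ to $y$ near $\beta_a$.

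A neighborhood of $\beta_a$ is isometric to a neighborhood of a radial segment in the cone of angle $\Theta$. Hence the shortest path from $x$ to $y$ near $\beta_a$ has length
\begin{equation}\label{eq:cone}
\sqrt{R_a(y)^2+\rho^2-2\rho R_a(y)\cos\varphi},
\end{equation}
where $\varphi\in[-\Theta/2,\Theta/2]$ represents $\theta-\theta_a(y)$. This path is unique unless $\theta-\theta_a(y)\equiv\Theta/2$, in which case there are two, passing on opposite sides of $v$.

The three directions $\theta_a(y_0)$ are distinct. So $(x,y)$ has four geodesics exactly when $\theta=\theta_a(y)+\Theta/2$ for one index $a$ and the three lengths \eqref{eq:cone} are equal. The gradients of $R_1,R_2,R_3$ at $y_0$ are three distinct unit vectors, hence are affinely independent. By the implicit function theorem, for $\rho=\delta$ and each $a$ there is exactly one solution near the node. The cyclic order of its blocks is obtained from that of the three digons of $(v,y_0)$ by inserting $\{v\}$ in the position of $\beta_a$.

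Thus the node $(v,y_0)$ contributes exactly one pair with pattern $\sigma$ if $\{v\}$ is some $P_j$ and its digons contain the other three blocks in the cyclic order given by $\sigma$. Otherwise it contributes none.

We compute the sign, first for $j=1$. The coordinates $(\theta,y)$ orient $\partial M$ in the same way for all vertices $v$. Up to a universal factor $\pm1$, the sign is that of the determinant with rows $(1,\partial_\theta\ell_i,\nabla_y\ell_i)$. The paths $\gamma_1$ and $\gamma_2$ pass on opposite sides of $v$, with $v$ to the left of $\gamma_1$. So $\varphi=-\Theta/2$ for $\gamma_1$ and $\varphi=\Theta/2$ for $\gamma_2$. Divide the second column by $\delta$ and let $\delta\to0$. By \eqref{eq:cone}, the matrix tends to
\[
\begin{pmatrix}
1&-\sin(\Theta/2)&\nu\\
1&\sin(\Theta/2)&\nu\\
1&*&\nu'\\
1&*&\nu''
\end{pmatrix},
\qquad\text{with determinant}\quad
2\sin(\Theta/2)\det\begin{pmatrix}1&\nu\\1&\nu'\\1&\nu''\end{pmatrix}.
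\]
Here $\nu,\nu',\nu''$ are the terminal unit tangents of the three geodesics of the node. These geodesics leave $v$ in counterclockwise order, so $\nu,\nu',\nu''$ are in clockwise order. The determinant is therefore nonzero, and its sign does not depend on the node. Call the resulting local degree $\epsilon$. For general $j$ the rows are shifted cyclically by $j-1$ places, so the sign is $(-1)^{j-1}\epsilon$.

Next consider a node $(y_0,v)$. Interchanging the two factors preserves the orientation of $M$, and hence that of $\partial M$. If $(\gamma_1,\gamma_2,\gamma_3,\gamma_4)$ has pattern $(P_1,P_2,P_3,P_4)$, then the reversed paths $(\bar\gamma_2,\bar\gamma_1,\bar\gamma_4,\bar\gamma_3)$ have pattern $(P_1,P_4,P_3,P_2)$. This reordering is an even permutation, and it keeps $P_1$ in the first place. So the sign is again $\epsilon$ when $P_1=\{v\}$, and $(-1)^{j-1}\epsilon$ when $P_j=\{v\}$.

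Finally, let $P_j=\{v\}$ and $\Pi(v,y_0)=\mathcal P$. The digons of $(v,y_0)$ and of $(y_0,v)$ have opposite cyclic orders, so exactly one of these two nodes contributes. The total is $\epsilon\sum_j(-1)^{j-1}c(P_j)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Fix $\delta$ as in Lemma \ref{lem:sign}. By \eqref{eq:short} and compactness, for small $\eta$ every pair in $\partial M$ has at most four $\eta$-short straight paths.

Let $\Delta$ be the simplex of probability vectors in $\R^4$, so that $\Delta/\partial\Delta$ is a $3$-sphere. A mixed rule $\psi$ with at most four atoms at each point defines a map $\Psi$ to $\Delta/\partial\Delta$ as follows. If $\psi(z)$ has four atoms which can be ordered with pattern $\sigma$, then $\Psi(z)$ is the vector of their weights in that order. Otherwise $\Psi(z)$ is the base point.

This map is continuous. If $\psi(z)$ has four atoms, then at nearby points the atoms are their continuations and there is no room for others. If $\psi(z)$ has fewer than four atoms, then at a nearby point with four atoms some weight is close to zero.

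Since $\GC(S)\le3$, Lemma \ref{lem:mixed} gives a mixed rule $\psi$ on $M$ with at most four atoms at each point, all $\eta$-short. Its map $\Psi$ is defined on all of $M$, so $\Psi|_{\partial M}$ has degree zero.

Let $\psi_0$ be the mixed rule which gives each $\eta$-short straight path from $x$ to $y$ a weight proportional to $d(x,y)+\eta-\ell$, where $\ell$ is its length. Over $\partial M$, the mixed rules $(1-t)\psi+t\psi_0$ have at most four atoms. By the continuity argument above, they define a homotopy from $\Psi|_{\partial M}$ to the map $\Psi_0$ associated with $\psi_0$.

The preimage under $\Psi_0$ of the barycenter of $\Delta$ consists of the pairs in $\partial M$ which have four geodesics with pattern $\sigma$. Near each of these pairs, $\Psi_0$ is the map $(\ell_1,\dots,\ell_4)$ to $\R^4/\R(1,1,1,1)$, followed by a local homeomorphism which is the same for all of them. So the degree of $\Psi_0$ is, up to sign, the sum computed in Lemma \ref{lem:sign}. This sum must vanish.
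\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Choose a vertex $v$. By (F3) and genericity, the other $n-1\ge4$ vertices are leaves of the cut locus of $v$. This tree therefore has a branch point $y$, and $(v,y)$ is a node. Let $\mathcal P=\Pi(v,y)$, with blocks $P_1=\{v\},P_2,P_3,P_4$, and write $c_i=c(P_i)$. Then $c_1\ge1$.

If $\GC(S)\le3$, then Proposition \ref{prop:count}, applied to three orderings of the blocks, gives
\[
c_1+c_3=c_2+c_4,\qquad c_1+c_2=c_3+c_4,\qquad c_1+c_4=c_2+c_3.
\]
Hence $c_1=c_2=c_3=c_4$. But $n\ge5$, so some block has more than one element and the corresponding $c_i$ is zero. This is a contradiction.
\end{proof}

\begin{remark}
If no flat pair had more than four geodesics, then for small $\eta$ we could take $\psi=\psi_0$ in the proof of Proposition \ref{prop:count}. So every generic surface with at least five vertices contains two points, neither of them a vertex, which are joined by at least five geodesics. O'Rourke and Schevon \cite{OS} found five geodesics for a pair realizing the diameter, under the assumption that neither of its points is a vertex.
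\end{remark}

\subsection{Almost every surface is generic}

A surface with $n$ vertices can be triangulated by $3n-6$ straight segments joining vertices. Their lengths are local coordinates on the space of intrinsic metrics with $n$ vertices. The changes of coordinates are computed by unfolding and are smooth, so sets of measure zero are well defined.

\begin{prop}\label{prop:generic}
The surfaces with $n$ vertices which are not generic form a set of measure zero.
\end{prop}

\begin{proof}
Suppose first that vertices $v$ and $w$ are joined by two geodesics. Draw these, together with one geodesic from $v$ to each remaining vertex. By (F2) they cut $S$ into flat polygonal discs, which we triangulate by diagonals. Two edges of the resulting triangulation have equal length. Up to a countable choice of triangulation, the metric therefore lies on a hypersurface.

Now suppose that a vertex $v$ is joined to $y\in S^\circ$ by four geodesics. The same construction, starting from $y$, gives a triangulation with vertex set $V\cup\{y\}$ which includes these four geodesics among its $3n-3$ edges. Their equality defines a linear subspace of dimension $3n-6$ in the space of edge lengths. We claim that the condition that the total angle at $y$ equal $2\pi$ defines a smooth hypersurface in this subspace.

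Add $t$ to the length of an edge for each of its ends at $y$. This preserves the subspace. Write the sides of a triangle as $b_1+b_2$, $b_2+b_3$, $b_3+b_1$, with $b_i>0$ attached to the $i$th corner. The deformation adds $t$ to $b_i$ when that corner is at $y$. The angle $\alpha_1$ at the first corner satisfies
\[
\tan^2\frac{\alpha_1}{2}=\frac{b_2b_3}{b_1(b_1+b_2+b_3)},
\]
so it has negative derivative in $b_1$ and positive derivatives in $b_2$ and $b_3$. It follows that a triangle with one or two corners at $y$ contributes an angle at $y$ which has negative derivative in $t$. A triangle with three corners at $y$ contributes a constant. The first kind occurs, which proves the claim.

The metrics in question thus lie in the images of countably many manifolds of dimension $3n-7$ under the smooth maps which forget $y$. These images have measure zero.
\end{proof}

\subsection{The Platonic solids}

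\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The tetrahedron is covered by Theorem \ref{thm:tet}, and the cube by \cite{Dcube}. Let $S$ be the octahedron, dodecahedron or icosahedron. (The first of these is due to \cite{FR}, but the argument is the same for all three.) Let $x$ and $y$ be the centers of two opposite faces, which are regular $k$-gons with $k=3$ or $5$. By Lemma \ref{lem:rank}, it suffices to show that $(x,y)$ has rank $4$.

The $k$ planes of symmetry through $x$ and $y$ cut $S$ into $2k$ lunes. Each lune is bounded by two arcs from $x$ to $y$, and each of these arcs passes through a vertex. Suppose that a geodesic from $x$ to $y$ meets one of the planes at an interior point. Then it equals its own mirror image by (F2), so it lies in the plane and passes through a vertex, contrary to (F1). Hence any geodesic $\gamma$ from $x$ to $y$ runs through the interior of one lune.

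One boundary arc of this lune leaves $x$ toward the midpoint of an edge. The other arrives at $y$ from the midpoint of an edge. The lune passes through a strip of $2m+2$ faces, where $m=1$ for the octahedron and the dodecahedron, and $m=2$ for the icosahedron. When the strip is unfolded, the $2m+1$ steps between the centers of consecutive faces have equal length, and their directions alternate $0,\pi/k,0,\dots,0$. Here the direction $0$ is that of the first boundary arc at $x$, and also that of the second boundary arc at $y$.

Thus $\gamma$ unfolds to a positive multiple of the complex number $(m+1)+me^{i\pi/k}$, whose argument $\alpha$ satisfies $0<\alpha<\pi/(2k)$. Measured from the first boundary arc, the angle of $\gamma$ is $\alpha$ at $x$ and $\pi/k-\alpha$ at $y$, and these angles differ.

Identify the parallel tangent planes at $x$ and $y$ with $\R^2$ by translation. The preceding paragraph shows that the initial and terminal tangents $\mu,\nu$ of $\gamma$ are linearly independent. The dihedral group of order $2k$ fixing $x$ and $y$ acts in the same way on both planes. So the gradients at $(x,y)$ include $(-A\mu,A\nu)$ for every element $A$ of this group. These matrices span the space of all $2\times2$ real matrices, and their sum is zero. Hence the affine span of the gradients is $\R^4$.
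\end{proof}

\end{document}
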